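\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hloc}{H^1_{0,\mathrm{loc}}(\Omega_+)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Helmholtz equation in rough heterogeneous media:\\ optimal a priori bounds and resonance-free strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exterior Dirichlet problem for $\nabla\cdot(A\nabla u)+k^2nu=-f$ in $\R^d$, $d\ge2$, with scatterer and source inside a ball of radius $R$. Suppose that the obstacle is star-shaped and that, along rays from the origin, $r^{-p}A$ does not increase and $r^qn$ does not decrease. No smoothness is assumed. If $\gamma:=1-(p+q)/2>0$, we prove well-posedness for all $k>0$ and an explicit bound on the cut-off resolvent, asymptotic to $2R/(\pi\gamma k)$. We also prove that high-frequency resonances satisfy $\Im k\le-\gamma/R+o(1)$. The range of exponents is optimal, and so are the constant and the width of the strip, for every admissible $(p,q)$. These results extend and sharpen those of Graham, Pembery and Spence. The optimal constant was previously available only for smooth obstacles and $C^{1,1}$ metrics, above an unspecified frequency.

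\medskip\noindent\textbf{Keywords:} Helmholtz equation, rough coefficients, nontrapping, resolvent, optimal constant, resonance, dwell time

\medskip\noindent\textbf{AMS subject classifications:} 35J05, 35B34, 35P25, 47B44
\end{abstract}

\section{Introduction}

The subject of this paper is the size of outgoing solutions of
\begin{equation}\label{eq:pde}
\nabla\cdot(A\nabla u)+k^2nu=-f
\end{equation}
outside a Dirichlet obstacle. Here $k>0$, the matrix $A$ is symmetric and positive definite, and $n$ is positive. The obstacle lies in the ball $B_R$, outside which $A=I$, $n=1$ and $f=0$. The coefficients may be discontinuous and the obstacle may be empty, so transmission problems are included.

\paragraph{Goal and motivation.}
Bounds on $u$ that are explicit in $k$ and uniform over a class of media are basic inputs to the numerical analysis of \eqref{eq:pde} and to its study with random coefficients \cite{GPS,GS}. For rough media such bounds come from monotonicity assumptions. We determine how much radial monotonicity, measured by powers of $r=|x|$, is needed, and what the best high-frequency constant then is.

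\paragraph{Existing bounds for rough media.}
Graham, Pembery and Spence \cite[Theorem 2.5]{GPS} considered a star-shaped obstacle in dimension two or three, and Lipschitz coefficients with
\begin{equation}\label{eq:GPScond}
A-(x\cdot\nabla)A\ge\mu_1>0,\qquad n+x\cdot\nabla n\ge\mu_2>0 .
\end{equation}
Using the multipliers of Morawetz \cite{ML,Mo}, they proved that
\begin{equation}\label{eq:GPS}
\mu_1\|\nabla u\|^2+\mu_2k^2\|u\|^2\le
4\left[\frac{R^2}{\mu_1}+\frac1{\mu_2}\Big(R+\frac{d-1}{2k}\Big)^2\right]\|f\|^2,
\end{equation}
with $L^2$ norms over $B_R$. They obtained the same bound for $L^\infty$ coefficients when $A$ is radially nonincreasing and $n$ is radially nondecreasing \cite[Theorem 2.7]{GPS}. They deduced that there is a resonance-free strip, whose width they did not specify.

\paragraph{Existing bounds for smooth media.}
Galkowski, Spence and Wunsch \cite{GSW} later showed that, in a nontrapping medium, $k$ times the norm of the cut-off resolvent is asymptotically at most $1/\pi$ times the length of the longest ray. They also showed that this is optimal for smooth metrics without an obstacle. Their proof uses defect measures and argues by contradiction. It needs a smooth obstacle and a $C^{1,1}$ metric, and it applies above an unspecified frequency.

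\paragraph{The main results and what is new in them.}
Assume that the obstacle is star-shaped and that, in the sense of distributions,
\begin{equation}\label{eq:pq}
(x\cdot\nabla)A\le pA,\qquad x\cdot\nabla n\ge-qn,\qquad \gamma:=1-\frac{p+q}2>0 .
\end{equation}
Theorem \ref{thm:main} gives, for every $k>0$, an explicit bound of the form
\begin{equation}\label{eq:informal}
k^2\|n^{1/2}u\|\le\frac1\gamma\Big(\frac2\pi kR+O\big(\log(2+kR)\big)\Big)\|n^{-1/2}f\| .
\end{equation}
\begin{itemize}
\item Condition \eqref{eq:pq} contains all the coefficient classes treated for this problem in \cite{GPS}. It is imposed on $L^\infty$ coefficients, in any dimension $d\ge2$. The range $p+q<2$ cannot be enlarged.
\item The constant $2/(\pi\gamma)$ is optimal for every $(p,q)$. For $p=q=0$ it is the constant of empty space. Thus, to leading order, no radially monotone medium has a larger cut-off resolvent than empty space.
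\item At high frequency there is a resonance-free strip of any width less than $\gamma/R$, and this width is optimal too.
\item Above an explicit frequency, the bounds extend to variable exponents and non-radial vector fields. This covers some obstacles that are not star-shaped. For $n\in C^1$ it requires a condition only on the squared wave speed $A/n$.
\end{itemize}

The proof has two steps. First we apply a Morawetz-type inequality to the standing wave $\Im u$, for real $f$, rather than to $u$. This bounds the \emph{imaginary part} of the cut-off resolvent with no loss at leading order. The bound persists under a one-parameter family of perturbations of $n$. We then recover the norm of the resolvent from these imaginary parts by an abstract inequality (Lemma \ref{lem:op}). The number $\pi$ enters as the distance between antipodal points of a unit sphere.

\paragraph{Outline of the paper.}
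The results are stated and compared with earlier work in \S\ref{sec:results}. The operator inequality is in \S\ref{sec:prelim}, and the Morawetz-type inequalities are in \S\ref{sec:mor}. We prove the bounds in \S\ref{sec:bounds}, the result on resonances in \S\ref{sec:res}, and optimality in \S\ref{sec:opt}.

\section{Formulation of the problem and the main results}\label{sec:results}

\subsection{The problem and the norms}

Let $d\ge2$, $B_\rho:=\{|x|<\rho\}$ and $\Gamma_\rho:=\partial B_\rho$. The obstacle is a compact, possibly empty, set $\Omega_-\subset B_R$. Put $\Omega_+:=\R^d\setminus\Omega_-$ and $\Omega_\rho:=\Omega_+\cap B_\rho$. We write $u\in\Hloc$ if $\psi u\in H_0^1(\Omega_+)$ for all $\psi\in C_c^\infty(\R^d)$, and we extend such functions by zero to $\Omega_-$. Matrix inequalities are meant in the sense of quadratic forms.

\begin{definition}[Exterior Dirichlet problem (EDP)]
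Let $A$ be a real symmetric matrix function and $n$ a real function on $\Omega_+$. Assume that both are measurable, that $0<A_{\min}\le A\le A_{\max}<\infty$ and $0<n_{\min}\le n\le n_{\max}<\infty$, and that $A=I$ and $n=1$ outside $B_R$. Given $k>0$ and $f\in L^2(\Omega_R)$, extended by zero, a solution of the EDP is a weak solution $u\in\Hloc$ of \eqref{eq:pde} in $\Omega_+$ that is outgoing:
$u_r-\ri ku=o(r^{-(d-1)/2})$ uniformly as $r\to\infty$.
\end{definition}

We use the norms
\[
\|u\|_n^2:=\int_{\Omega_R}n|u|^2,\qquad
\|f\|_{1/n}^2:=\int_{\Omega_R}\frac{|f|^2}n,\qquad
\|u\|_E^2:=\int_{\Omega_R}A\nabla u\cdot\nabla\overline u+k^2n|u|^2 .
\]
Let $b:=2$ if $d=2$ and $b:=1/2$ if $d\ge3$. Our bounds are expressed through
\begin{equation}\label{eq:K}
K(z,\gamma):=\frac1\gamma\left[1+\frac2\pi(z+b)+\frac12\log\Big(1+\frac4\pi(z+b)\Big)\right].
\end{equation}

For $\Re k>0$, let $R_0(k)$ be convolution with the outgoing fundamental solution $\Phi_k(|x|)$, where
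\[
\Phi_k(t):=\frac\ri4\Big(\frac k{2\pi t}\Big)^{d/2-1}H^{(1)}_{d/2-1}(kt).
\]
Such a $k$ is a \emph{resonance} if \eqref{eq:pde} with $f=0$ has a nonzero solution $u\in\Hloc$ which, outside some ball, equals $R_0(k)g$ for a compactly supported $g\in L^2$. This is the usual description of the poles of the continued resolvent; compare \cite[\S4.2]{DZ}.

\subsection{The main results under radial monotonicity}

The following is the integrated form of \eqref{eq:pq}.

\begin{condition}[$A,n\in L^\infty$, $\Omega_-$ star-shaped]\label{cond:rad}
We have $t\Omega_-\subset\Omega_-$ for $0\le t\le1$. There are $p,q\ge0$ with $\gamma:=1-(p+q)/2>0$ such that, for each $\lambda\ge1$,
\begin{equation}\label{eq:mono}
A(\lambda x)\le\lambda^pA(x),\qquad n(\lambda x)\ge\lambda^{-q}n(x)\qquad\text{for a.e. }x\in\Omega_+ .
\end{equation}
\end{condition}

\begin{theorem}[Bounds under Condition \ref{cond:rad}]\label{thm:main}
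Assume Condition \ref{cond:rad}. For every $k>0$ and $f\in L^2(\Omega_R)$ the EDP has exactly one solution. With $K=K(kR,\gamma)$, it satisfies
\begin{equation}\label{eq:main}
k^2\|u\|_n\le K\|f\|_{1/n},\qquad k^2\|u\|_E^2\le(2K^2+K)\|f\|_{1/n}^2,
\end{equation}
and
\begin{equation}\label{eq:power}
0\le k^2\Im\int_{\Omega_R}u\overline f\le\frac\pi4K\|f\|_{1/n}^2 .
\end{equation}
\end{theorem}

\begin{corollary}[The inf-sup constant]\label{cor:infsup}
Under Condition \ref{cond:rad}, the sesquilinear form \eqref{eq:form} of the EDP has inf-sup constant at least $1/(1+2K)$ in the norm $\|\cdot\|_E$.
\end{corollary}

\begin{theorem}[Resonance-free strip]\label{thm:res}
Assume Condition \ref{cond:rad} and let $0<\beta_0<\gamma/R$. There is $k_0$, depending only on $d,R,\gamma,\beta_0$, such that no resonance satisfies $\Re k\ge k_0$ and $-\beta_0\le\Im k\le0$.
\end{theorem}

\begin{theorem}[Optimality]\label{thm:opt}
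Let $d\ge2$, $R>0$, $p,q\ge0$ and $\delta>0$. In each case below there is a medium with the stated property that satisfies \eqref{eq:mono}, is independent of $k$, and has $\Omega_-=\emptyset$.

\smallskip\noindent(i) If $p+q<2$: for all large $k$ there is $f\ne0$ for which
\[
k\|u\|_n\ge\Big(\frac{2R}{\pi\gamma}-\delta\Big)\|f\|_{1/n},\qquad
\|u\|_E\ge\Big(\frac{2\sqrt2R}{\pi\gamma}-\delta\Big)\|f\|_{1/n}.
\]
(ii) If $p+q<2$: there are resonances $k_j$ with $\Re k_j\to\infty$ and $-\gamma/R-\delta\le\Im k_j<0$.

\smallskip\noindent(iii) If $p+q\ge2$: there are $k_j\to\infty$ and solutions $u_j$, with data $f_j$, such that $k_j\|u_j\|_n/\|f_j\|_{1/n}\to\infty$.
\end{theorem}

\subsection{The analogous results for variable exponents and other vector fields}

If $Z$ is a vector field with flow $\varphi_t$, define the pulled-back coefficients
\[
A^t:=(\det D\varphi_t)\,(D\varphi_t)^{-1}(A\circ\varphi_t)(D\varphi_t)^{-T},\qquad
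n^t:=(\det D\varphi_t)\,n\circ\varphi_t .
\]

\begin{condition}[Monotonicity along a flow]\label{cond:gen}
There are $Z\in C^1(\R^d,\R^d)$, a real Lipschitz function $h$ on $\R^d$, and $\gamma>0$ with the following properties. For $|x|\ge R$, $Z(x)=x$ and $h$ is constant. For $t\ge0$, $\varphi_t(\Omega_+)\subset\Omega_+$. As $t\downarrow0$,
\begin{equation}\label{eq:gen}
A^t\le\big(1+th+o(t)\big)A,\qquad n^t\ge\big(1+t(h+2\gamma)-o(t)\big)n\qquad\text{a.e. in }\Omega_+,
\end{equation}
where $o(t)$ is independent of $x$. We set $L:=\operatorname{ess\,sup}_{\Omega_+}(A\nabla h\cdot\nabla h/n)^{1/2}$.
\end{condition}

Write the value of $h$ outside $B_R$ as $d-2+p$. Evaluating \eqref{eq:gen} there gives
\begin{equation}\label{eq:prange}
0\le p\le2-2\gamma,\qquad\text{and hence }\gamma\le1 .
\end{equation}
Condition \ref{cond:rad} implies Condition \ref{cond:gen} with $Z=x$, $h\equiv d-2+p$ and $L=0$.

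\begin{theorem}[Results under Condition \ref{cond:gen}]\label{thm:gen}
Assume Condition \ref{cond:gen}.

\smallskip\noindent(i) For $k>L/\gamma$, the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:infsup} hold with $K=K(kR,\gamma-L/k)$.

\smallskip\noindent(ii) The conclusion of Theorem \ref{thm:res} holds, with $k_0$ depending also on $L$.
\end{theorem}

Taking $L=0$ gives Theorem \ref{thm:main}, Corollary \ref{cor:infsup} and Theorem \ref{thm:res}. It therefore suffices to prove Theorems \ref{thm:gen} and \ref{thm:opt}.

\begin{example}[A condition on the wave speed alone]
Let $\Omega_-$ be star-shaped and let $n\in C^1(\R^d)$ be positive. Suppose that $r^{2\gamma_0-2}A/n$ is radially nonincreasing for some $\gamma_0>0$. Then \eqref{eq:gen} holds with $Z=x$, the constant $\gamma_0$, and the continuous function $h_0=d-2\gamma_0+x\cdot\nabla n/n$. Given $0<\gamma<\gamma_0$, choose a Lipschitz $h$, constant outside $B_R$, with $h_0\le h\le h_0+2(\gamma_0-\gamma)$. Condition \ref{cond:gen} holds for this $h$ and $\gamma$.
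\end{example}

\begin{example}[Obstacles that need not be star-shaped]
Let $Z\in C^2$ equal $x$ outside $B_R$ and satisfy $DZ\,\xi\cdot\xi\ge\gamma|\xi|^2$; fields of this kind go back to \cite{Mo}. Suppose that the forward flow preserves $\Omega_+$, that $A$ is scalar, and that $A\circ\varphi_t\le A$ and $n\circ\varphi_t\ge n$ for $t\ge0$. Then Condition \ref{cond:gen} holds with $h=\nabla\cdot Z-2\gamma$.
\end{example}

\subsection{Relation to previous work}

\paragraph{The class of media.}
The hypotheses of \cite{GPS} imply Condition \ref{cond:rad} as follows.
\begin{center}
\begin{tabular}{lll}
Result in \cite{GPS}&Hypothesis&$(p,q)$\\\hline
Theorem 2.5&Lipschitz, \eqref{eq:GPScond}&$(1-\mu_1/A_{\max},\,1-\mu_2/n_{\max})$\\
Theorem 2.7&$L^\infty$, radially monotone&$(0,0)$\\
Theorem 2.19(i)&Lipschitz, $n=1$, $2A-(x\cdot\nabla)A\ge\mu_3$&$(2-\mu_3/A_{\max},\,0)$\\
Theorem 2.19(ii)&Lipschitz, $A=I$, $2n+x\cdot\nabla n\ge\mu_4$&$(0,\,2-\mu_4/n_{\max})$
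\end{tabular}
\end{center}
Thus \cite{GPS} covers the square $[0,1)^2$ and two segments for Lipschitz coefficients, and the origin for $L^\infty$ coefficients. Theorem \ref{thm:main} covers the whole triangle $p+q<2$ for $L^\infty$ coefficients. In particular it covers $L^\infty$ coefficients satisfying \eqref{eq:GPScond} as distributions, a class suggested but not treated in \cite[\S2.2]{GPS}.

We consider only zero Dirichlet data, whereas \cite[Theorem 2.19(ii)]{GPS} allows nonzero data. As in \cite{MS,GPS}, the jumps of $A$ and $n$ must each have the favourable sign; for smooth strictly convex interfaces less is needed \cite{CPV}. Later work with multipliers includes the Maxwell analogue of \cite{GPS} in \cite{CMS}, and bounds with a polynomial loss under monotonicity in one Cartesian direction in \cite{CS}.

\paragraph{The constant.}
For $A=I$ and $n=1$, explicit bounds outside rough star-shaped obstacles are due to Chandler-Wilde and Monk \cite{CM}. In the setting of \cite[Theorem 2.7]{GPS} one has $\mu_1=A_{\min}=1$ and $\mu_2=n_{\min}$. There \eqref{eq:main} replaces the constant in \eqref{eq:GPS} by $(2K^2+K)/(k^2n_{\min})$. The new constant is smaller once $kR\ge1$ for $d=3$, and once $kR\ge4$ for $d=2$. The ratio of the old constant to the new one tends to $\pi^2(1+n_{\min})/2$. At lower frequencies \eqref{eq:GPS} can be the better bound, and we make no claim that the lower-order terms in \eqref{eq:K} are sharp. The value $2/\pi$, and the lower bound for smooth media, were found in \cite{GSW}.

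\paragraph{Resonances.}
For smooth star-shaped obstacles in odd dimensions, Ralston \cite{Ra} proved the sharp bound $|\Im k|\ge1/R$ at all frequencies, using monotonicity of the scattering matrix. His argument admits certain perturbations of the metric; see \cite{HZ}, and see \cite{FL} for other explicit bounds. For rough penetrable media, \cite{MS,GPS} give strips of unspecified width. Theorem \ref{thm:res} is restricted to high frequencies, but it holds for rough media in all dimensions $d\ge2$, with the optimal width for each $(p,q)$.

\paragraph{The methods.}
Lemma \ref{lem:op} uses Liv\v sic's characteristic function of a dissipative operator (see \cite{GK}) and a length estimate in the spirit of Mandelstam and Tamm \cite{MT}. Lemma \ref{lem:virial} is a Rellich--Morawetz inequality, obtained here by one-sided domain variations; a related use of difference quotients appears in \cite{Sa}. Lemma \ref{lem:ext} is a version, uniform in the angular momentum, of the calculation behind Wigner's causality inequality \cite{Wi}. Together these two lemmas bound the time that a wave dwells in $B_R$, and so are close in spirit to \cite{Ra}.

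\section{Preliminary results and an operator inequality}\label{sec:prelim}

\subsection{Standard facts about the EDP}

Let $T_R$ be the outgoing Dirichlet-to-Neumann map on $\Gamma_R$. It multiplies spherical harmonics of degree $\ell$ by $\lambda_\ell(R)$, where $\lambda_\ell(r)$ is the logarithmic derivative of $r^{1-d/2}H^{(1)}_{\ell+d/2-1}(kr)$. For $k>0$, Nicholson's formula and the Wronskian relation \cite[\S\S10.9, 10.5]{DLMF} give
\begin{equation}\label{eq:dtn}
\Re\lambda_\ell\le0,\qquad\Im\lambda_\ell>0 .
\end{equation}
Let $V\subset H^1(B_R)$ be the closed subspace of restrictions of elements of $H^1_0(\Omega_+)$. As in \cite{CM,GPS}, the EDP is equivalent to finding $u\in V$ with $a(u,v)=\int f\overline v$ for all $v\in V$, where
\begin{equation}\label{eq:form}
a(u,v):=\int_{\Omega_R}\big(A\nabla u\cdot\nabla\overline v-k^2nu\overline v\big)-\langle T_Ru,v\rangle_{\Gamma_R}.
\end{equation}
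This form is continuous, and it satisfies
\begin{equation}\label{eq:garding}
a(u,\overline v)=a(v,\overline u),\qquad\|u\|_E^2\le\Re a(u,u)+2k^2\|u\|_n^2 .
\end{equation}
The embedding $V\subset L^2$ is compact. By Fredholm theory, uniqueness therefore implies solvability for all data in $V'$, and the solution operator is then compact on $L^2(\Omega_R)$.

The flux of an outgoing solution is $J:=\Im\int_{\Gamma_\rho}\overline uu_r$. It is independent of $\rho>R$, and it is nonnegative by \eqref{eq:dtn}. Testing \eqref{eq:pde} with $u$ gives
\begin{equation}\label{eq:flux}
J=\Im\int u\overline f .
\end{equation}

\subsection{Recovering a norm from imaginary parts}

For a bounded operator $G$ on a complex Hilbert space, put $\Im G:=(G-G^*)/(2\ri)$.

\begin{lemma}[Operator inequality]\label{lem:op}
Let $G$ be compact with $\Im G\ge0$, and let $K>0$. Suppose that, for all real $|s|\le1/K$, the operator $I-sG$ is invertible and $G_s:=(I-sG)^{-1}G$ satisfies $\|\Im G_s\|\le\pi K/4$. Then $\|G\|\le K$.
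\end{lemma}

\begin{proof}
Let $F:=(\Im G)^{1/2}$ and $P_s:=(I-sG)^{-1}=I+sG_s$. Multiplying out shows that
\begin{equation}\label{eq:ImGs}
\Im G_s=P_sF^2P_s^*=P_s^*F^2P_s,\qquad\text{so}\qquad\|P_sF\|^2=\|FP_s\|^2=\|\Im G_s\| .
\end{equation}
Define $S(s):=I+2\ri sFP_sF$. Since $P_s-P_s^*=2\ri sP_s^*F^2P_s$,
\[
S(s)^*S(s)=I+2\ri sF(P_s-P_s^*)F+4s^2FP_s^*F^2P_sF=I .
\]
Also $(sP_s)'=P_s^2$. Hence $S'(s)=2\ri FP_s^2F$, and \eqref{eq:ImGs} gives $\|S'(s)\|\le\pi K/2$.

Suppose that $\|G\|>K$, and put $s_0:=1/\|G\|<1/K$. By compactness there are unit vectors $f,g$ with $s_0Gf=g$ and $s_0G^*g=f$. Then $s_0Gg=f+2\ri s_0F^2g$, and so
\begin{equation}\label{eq:pm}
(I\mp s_0G)(g\pm f)=\mp2\ri s_0F^2g .
\end{equation}
If $Fg$ were zero, then both $g+f$ and $g-f$ would vanish. Hence $Fg\ne0$. Applying $FP_{\pm s_0}$ to \eqref{eq:pm} gives
\[
S(\pm s_0)Fg=Fg-F(g\pm f)=\mp Ff .
\]
The curve $s\mapsto S(s)Fg/\|Fg\|$, $|s|\le s_0$, therefore lies on the unit sphere and joins two antipodal points. Its length is at least $\pi$. But the bound on $S'$ shows that its length is at most $\pi Ks_0<\pi$, a contradiction.
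\end{proof}

\section{Morawetz-type inequalities for standing waves}\label{sec:mor}

For a real function $v$ that is smooth near $\Gamma_\rho$, with surface gradient $\nabla_Sv$, define
\[
\cB_\theta(\rho):=\int_{\Gamma_\rho}\rho\big(v_r^2-|\nabla_Sv|^2+k^2v^2\big)+(d-2+\theta)\,vv_r .
\]

\subsection{The inequality inside a ball}

\begin{lemma}[Morawetz-type inequality for rough media]\label{lem:virial}
Assume Condition \ref{cond:gen} and let $k>0$. Let $\chi=\chi(r)$ be Lipschitz with values in $[0,1]$, equal to $1$ for $r\le R$ and to $0$ for $r\ge\rho_0$. Let $|s|\le3/4$ and $m:=n(1+s\chi)$. If $v\in\Hloc$ is real and $\nabla\cdot(A\nabla v)+k^2mv=0$ in $\Omega_+$, then for $\rho>\rho_0$
\[
k^2\int_{\Omega_\rho}\Big(2\big(\gamma-L/k\big)m+sr\chi'\Big)v^2\le\cB_{p+L/k}(\rho).
\]
\end{lemma}

\begin{proof}
For real $w,w'\in\Hloc$ let $Q(w,w'):=\int_{\Omega_\rho}A\nabla w\cdot\nabla w'-k^2mww'$ and $Q(w):=Q(w,w)$. The function $v$ is smooth near $\Gamma_\rho$, and
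\begin{equation}\label{eq:green}
Q(v,w)=\int_{\Gamma_\rho}v_rw .
\end{equation}
For small $t>0$ put $v^t:=v\circ\varphi_{-t}$. Composition with $\varphi_{-t}$ is continuous on $H^1_{\rm loc}(\R^d)$. It preserves $C_c^1(\Omega_+)$ because $\varphi_t(\Omega_+)\subset\Omega_+$. Hence $v^t\in\Hloc$. We estimate $Q(v^t)-Q(v)$ in two ways.

First, $Q(v^t)-Q(v)=2Q(v,v^t-v)+Q(v^t-v)$. Since $v\in H^1_{\rm loc}(\R^d)$, we have $\|v^t-v\|_{L^2(B_\rho)}=O(t)$. Dropping the nonnegative gradient term gives $Q(v^t-v)\ge-O(t^2)$. By \eqref{eq:green},
\begin{equation}\label{eq:lower}
\liminf_{t\downarrow0}\frac{Q(v^t)-Q(v)}t\ge-2\rho\int_{\Gamma_\rho}v_r^2 .
\end{equation}

Second, $\varphi_{-t}(B_\rho)=B_{e^{-t}\rho}$ for small $t$, and $v$ and $\nabla v$ vanish a.e.\ on $\Omega_-$. A change of variables gives
\[
Q(v^t)=\int_{\Omega_{e^{-t}\rho}}A^t\nabla v\cdot\nabla v-k^2n^t(1+s\chi\circ\varphi_t)v^2 .
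\]
The quotient $n(\chi\circ\varphi_t-\chi)/t$ is bounded and tends a.e.\ to $r\chi'$. By \eqref{eq:gen} and dominated convergence,
\begin{align}
\limsup_{t\downarrow0}\frac{Q(v^t)-Q(v)}t\le{}&\int_{\Omega_\rho}h\big(A\nabla v\cdot\nabla v-k^2mv^2\big)-k^2\int_{\Omega_\rho}(2\gamma m+sr\chi')v^2\nonumber\\
&-\rho\int_{\Gamma_\rho}\big(|\nabla v|^2-k^2v^2\big).\label{eq:upper}
\end{align}
By \eqref{eq:green} with $w=hv$, the first integral on the right equals
$(d-2+p)\int_{\Gamma_\rho}vv_r-\int_{\Omega_\rho}vA\nabla v\cdot\nabla h$.
Comparing \eqref{eq:lower} with \eqref{eq:upper}, we obtain
\[
k^2\int_{\Omega_\rho}(2\gamma m+sr\chi')v^2\le\cB_p(\rho)-\int_{\Omega_\rho}vA\nabla v\cdot\nabla h .
\]
Finally, $n\le4m$. Using this and then \eqref{eq:green} with $w=v$,
\[
\Big|\int_{\Omega_\rho}vA\nabla v\cdot\nabla h\Big|
\le\frac Lk\int_{\Omega_\rho}\big(k^2mv^2+A\nabla v\cdot\nabla v\big)
=\frac Lk\Big(2k^2\int_{\Omega_\rho}mv^2+\int_{\Gamma_\rho}vv_r\Big).
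\]
The last two displays give the result.
\end{proof}

\subsection{The contribution from infinity}

\begin{lemma}[The boundary term is controlled by the flux]\label{lem:ext}
Let $k>0$, and let $u$ be an outgoing solution of $\Delta u+k^2u=0$ in $r>\rho_0$, with flux $J$. Let $v:=\Im u$. Then
\[
\cB_\theta(\rho)\le(k\rho+b)J\qquad\text{for }\rho>\rho_0\text{ and }0\le\theta\le2 .
\]
\end{lemma}

\begin{proof}
By scaling, take $k=1$. Both sides split into sums over a real orthonormal basis of spherical harmonics. We may therefore assume that $u=r^{-\mu}w(r)Y$, where $\mu:=(d-1)/2$ and $Y$ is real, normalised and of degree $\ell$. The function $w$ extends to all $r>0$ as a solution of
\[
w''+(1-\Lambda r^{-2})w=0,\qquad\Lambda:=\ell(\ell+d-2)+\mu(\mu-1).
\]
At infinity $w=ce^{\ri r}+o(1)$ and $w'=\ri ce^{\ri r}+o(1)$, so $J=\Im(\overline ww')=|c|^2$. Put
\[
y:=\Im w,\qquad H:=(y')^2+(1-\Lambda r^{-2})y^2 .
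\]
Then $H'=2\Lambda r^{-3}y^2$ and $H(\infty)=J$. Substituting $v=r^{-\mu}yY$ gives
\begin{equation}\label{eq:B}
\cB_\theta(r)=rH+(\theta-1)yy'-\theta\mu y^2/r .
\end{equation}

\emph{The case $\Lambda\ge0$.} Here $H\le J$. As $\cB_\theta$ is affine in $\theta$, it suffices to prove $\cB_\theta(\rho)\le(\rho+\frac12)J$ for $\theta=0$ and $\theta=2$.

The differential equation gives $\cB_0'=2y^2$. Hence $\cB_0+\frac14\cB_0''=rH\le rJ$. Multiply by $\sin2(r-\rho)$ and integrate by parts over $[\rho,\rho+\pi/4]$. The result is
\[
\tfrac12\cB_0(\rho)+\tfrac14\cB_0'(\rho+\pi/4)\le\big(\tfrac12\rho+\tfrac14\big)J .
\]
Since $\cB_0'\ge0$, this settles $\theta=0$.

For $\theta=2$, \eqref{eq:B} gives $\cB_2\le rJ+y(y'-\mu y/r)$. Now $w'-\mu w/r=\lambda_\ell w$ and $J=|w|^2\Im\lambda_\ell$. By \eqref{eq:dtn},
\[
y(y'-\mu y/r)=(\Re\lambda_\ell)y^2+(\Im\lambda_\ell)(\Re w)(\Im w)\le J/2 .
\]

\emph{The case $\Lambda<0$.} This happens only for $d=2$ and $\ell=0$, when $\Lambda=-1/4$. Put $\omega:=1+1/(4r^2)$. Then $(H/\omega)'=-\omega'(y')^2/\omega^2\ge0$, so $H\le\omega J$. Also $|yy'|\le H/2$. For $r\ge1$, \eqref{eq:B} therefore gives
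\[
\cB_\theta(r)\le(r+\tfrac12)\omega J\le(r+1)J .
\]
In this case $v$ is radial, and differentiation gives $\cB_\theta'(r)=\int_{\Gamma_r}(2-\theta)v^2+\theta v_r^2\ge0$. So $\cB_\theta(r)\le\cB_\theta(1)\le2J$ for $r<1$.
\end{proof}

\section{Proof of the bounds (Theorem \ref{thm:gen}(i))}\label{sec:bounds}

Let $k>L/\gamma$, and put
\[
\gamma_k:=\gamma-\frac Lk\in(0,1],\qquad X_0:=\frac2\pi(kR+b),\qquad X:=X_0+\frac12\log(1+2X_0).
\]
Then $K=(1+X)/\gamma_k$. Since $X_0\ge1/\pi$, we have $X>1/3$, and so $1/K<3/4$. By \eqref{eq:prange}, $0\le p+L/k\le2$.

\paragraph{Step 1: the perturbation of $n$.}
We shall multiply $n$ by $1+s$ in $B_R$. For $s>0$ an abrupt return to $n=1$ would be a jump of the wrong sign, so we spread the transition over a layer. Let $\rho_0:=R(1+X)^{1/(2X)}$. Define $\chi:=1$ for $r\le R$, $\chi:=0$ for $r\ge\rho_0$, and
\[
\chi(r):=\frac{1+X-(r/R)^{2X}}X\qquad\text{for }R\le r\le\rho_0 .
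\]
For $|s|\le1/K$ let $m:=n(1+s\chi)$. We claim that
\begin{equation}\label{eq:claims}
k\rho_0+b\le\frac\pi2X,\qquad2\gamma_km+sr\chi'\ge\frac{2X}Kn\chi\quad\text{a.e.}
\end{equation}

For the first claim, let $\alpha:=\log(1+X)/(2X)\in(0,\frac12)$. As $X\le2X_0$, we have $X(1-\alpha)=X-\frac12\log(1+X)\ge X_0$. Hence
\[
k\rho_0+b\le(kR+b)e^\alpha\le\frac\pi2\,\frac{X_0}{1-\alpha}\le\frac\pi2X .
\]
For the second claim, suppose first that $sr\chi'\ge0$. Since $1/K\le1/(1+X)$, the left-hand side is at least
\[
2\gamma_k\Big(1-\frac1{1+X}\Big)n=\frac{2X}Kn .
\]
Otherwise $s>0$ and $R<r<\rho_0$. There $n=1$ and $r\chi'=-2(1+X-X\chi)$, so the left-hand side is at least
\[
2\gamma_k-\frac2K(1+X-X\chi)=\frac{2X}K\chi .
\]

\paragraph{Step 2: well-posedness of the perturbed problems.}
Let $W:=(n\chi)^{1/2}$. Consider the EDP with coefficients $A,m$ and radius $\rho_0$, with source $Wg$, where $g\in L^2(\Omega_{\rho_0})$ is real. If $u$ is a solution, then $v:=\Im u$ solves the homogeneous equation in all of $\Omega_+$. Apply Lemmas \ref{lem:virial} and \ref{lem:ext}, let $\rho\downarrow\rho_0$, and use \eqref{eq:claims} and \eqref{eq:flux}. This gives
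\begin{equation}\label{eq:dwell}
k^2\int W^2v^2\le\frac{\pi K}4J=\frac{\pi K}4\int gWv .
\end{equation}
If $g=0$, we apply \eqref{eq:dwell} to $u$ and to $\ri u$ and find that $u=0$ in $\Omega_{\rho_0}$. By \S\ref{sec:prelim}, the problem is well posed for each $|s|\le1/K$. The case $s=0$ gives existence and uniqueness for the original EDP.

\paragraph{Step 3: the imaginary parts.}
For complex $g\in L^2(\Omega_{\rho_0})$, let $u$ be the solution of the perturbed problem with source $Wg$. Define $G_sg:=k^2Wu$ and $G:=G_0$. These operators are compact, and $\Im G\ge0$ by \eqref{eq:flux}.

The symmetry in \eqref{eq:garding} means that $G_s^*g=\overline{G_s\overline g}$. For real $g$ it follows that $(\Im G_s)g=k^2W\Im u$. By \eqref{eq:dwell} and the Cauchy--Schwarz inequality, this function has norm at most $\frac\pi4K\|g\|$. Since $\Im G_s$ maps real functions to real functions, the same bound holds for complex $g$. Thus
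\begin{equation}\label{eq:Imbound}
\|\Im G_s\|\le\pi K/4\qquad\text{for }|s|\le1/K .
\end{equation}

\paragraph{Step 4: the norm.}
Since $m=n+sW^2$, the function $u$ also solves the unperturbed problem with source $W(g+sG_sg)$. Hence $(I-sG)G_s=G$, and so $(I-sG)(I+sG_s)=I$. Because $G$ is compact, $I-sG$ is invertible, and $G_s=(I-sG)^{-1}G$. Lemma \ref{lem:op} now gives $\|G\|\le K$.

Given $f\in L^2(\Omega_R)$, take $g=n^{-1/2}f$. The inequality $\|Gg\|\le K\|g\|$ gives the first bound in \eqref{eq:main}, and \eqref{eq:Imbound} with $s=0$ gives \eqref{eq:power}. By \eqref{eq:garding},
$\|u\|_E^2\le\|f\|_{1/n}\|u\|_n+2k^2\|u\|_n^2$, which gives the second bound in \eqref{eq:main}.

\paragraph{Step 5: the inf-sup constant.}
Let $u\in V$ be such that the functional $a(u,\cdot)$ has norm at most one with respect to $\|\cdot\|_E$. Let $w$ solve the EDP with source $n\overline u$. By \eqref{eq:garding} and \eqref{eq:main},
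\[
\|u\|_n^2=a(w,\overline u)=a(u,\overline w)\le\|w\|_E\le k^{-1}(2K^2+K)^{1/2}\|u\|_n .
\]
Using \eqref{eq:garding} again, $\|u\|_E^2\le\|u\|_E+4K^2+2K$. Hence $\|u\|_E\le1+2K$. \qed

\section{Proof of the resonance-free strip (Theorem \ref{thm:gen}(ii))}\label{sec:res}

The idea is to treat a truncated resonant state as an approximate eigenfunction of the cut-off resolvent at a real frequency, and then to apply \eqref{eq:power}.

Fix $\eta>0$ with $\beta_0(R+2\eta)<\gamma$. Suppose that $k=\kappa-\ri\beta$ is a resonance, with $0\le\beta\le\beta_0$ and $\kappa$ large, and let $u$ be a resonant state. Constants $C$ depend only on $d,R,\gamma,L,\beta_0,\eta$. Constants $C_N$ may also depend on an integer $N$ chosen below.

By the large-argument expansion of the Hankel function \cite[\S10.17]{DLMF},
\begin{equation}\label{eq:kernel}
\Phi_k(t)=\kappa^{(d-3)/2}e^{\ri\kappa t}c(k,t).
\end{equation}
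Here $c$, $1/c$ and all their $t$-derivatives are bounded, uniformly in such $k$, for $t$ in compact subsets of $(0,\infty)$.

\paragraph{Step 1: a shell with little mass.}
Let $M(\rho):=\int_{\Omega_\rho}n|u|^2$. Choose $\psi\in C_c^\infty(B_{R+\eta/2})$ equal to one near $\overline{B_R}$, and put $g:=[\Delta,\psi]u$. Then
\begin{equation}\label{eq:rep}
(1-\psi)u=R_0(k)g .
\end{equation}
Indeed, $(1-\psi)u-R_0(k)g_0$ has compact support for some compactly supported $g_0$, and $R_0(k)(-\Delta-k^2)$ is the identity on compactly supported functions. Caccioppoli's inequality in the shell $R<r<R+\eta$ gives $\|g\|_{L^2}^2\le C\kappa^2M(R+\eta)$. In particular $M(R+\eta)>0$, since $u\ne0$.

As an operator from $L^2(B_{R+\eta/2})$ to $L^2(B_{R+2\eta}\setminus B_{R+\eta})$, $R_0(\kappa)$ has norm at most $C/\kappa$, by Theorem \ref{thm:main} for empty space. The same holds for $R_0(k)$. To see this, note from \eqref{eq:kernel} that on these sets the ratio of the two kernels is $\phi(x-y)$, where $\phi$ ranges over a bounded subset of $C_c^\infty(\R^d)$. By Fourier inversion, multiplying a kernel by $\phi(x-y)$ increases the operator norm by a factor of at most $C\|\widehat\phi\|_{L^1}$.

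It follows that $M(R+2\eta)\le CM(R+\eta)$. Divide $[R+\eta,R+2\eta]$ into $N$ intervals of length $3\delta:=\eta/N$. For one of them, say $[\rho,\rho+3\delta]$, we have after normalising $u$
\begin{equation}\label{eq:shell}
M(\rho)=1,\qquad M(\rho+3\delta)-M(\rho)\le C/N .
\end{equation}

\paragraph{Step 2: comparison with a real frequency.}
Let $w$ be the outgoing solution at wavenumber $\kappa$ with source $f:=n\overline u\,\mathbf 1_{\Omega_\rho}$. Condition \ref{cond:gen} remains true when $R$ is increased. We use \eqref{eq:main} with radius $R+2\eta$ and \eqref{eq:power} with radius $\rho$ to get
\begin{equation}\label{eq:w}
\int_{\Omega_{R+2\eta}}A\nabla w\cdot\nabla\overline w+\kappa^2n|w|^2\le C,\qquad
0\le2\kappa\Im\int w\overline f\le\frac{R+2\eta}\gamma+\frac{C\log\kappa}\kappa .
\end{equation}
Let $\zeta\in C_c^\infty(B_{\rho+3\delta})$ take values in $[0,1]$ and equal one on $B_{\rho+2\delta}$. Multiply the equation for $w$ by $\zeta u$ and that for $u$ by $\zeta w$, without complex conjugation. Integrating and subtracting,
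\begin{equation}\label{eq:pair}
1=(k^2-\kappa^2)\int n\zeta uw+\mathcal E,\qquad\mathcal E:=\int\nabla\zeta\cdot(u\nabla w-w\nabla u).
\end{equation}

\paragraph{Step 3: the term $\mathcal E$ is small.}
On the support of $\nabla\zeta$ we have $u=R_0(k)g$ and, as in \eqref{eq:rep}, $w=R_0(\kappa)g'$. Both $g$ and $g'$ are supported in $B_{\rho+\delta}$, with $\|g\|_{L^2}\le C\kappa$ and, by \eqref{eq:w}, $\|g'\|_{L^2}\le C_N$. By \eqref{eq:kernel},
\[
\mathcal E=\kappa^{d-2}\iint\Big(\int e^{\ri\kappa(|x-y|+|x-y'|)}\sigma(x,y,y')\,dx\Big)g(y)g'(y')\,dy\,dy' .
\]
The amplitude $\sigma$ vanishes unless $x\in\operatorname{supp}\nabla\zeta$, and each of its $x$-derivatives is bounded uniformly in $k$, $y$ and $y'$. On that support,
\[
\frac x{|x|}\cdot\nabla_x|x-y|\ge\frac{|x|-|y|}{|x-y|}\ge\frac\delta{2(R+2\eta)},
\]
and likewise for $y'$. The phase thus has no stationary point. Integrating by parts $d$ times in the radial variable gives $|\mathcal E|\le C_N/\kappa$.

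\paragraph{Step 4: conclusion.}
We have $k^2-\kappa^2=-2\ri\beta\kappa-\beta^2$. The part of $\int n\zeta uw$ over $\Omega_\rho$ equals $\int w\overline f$, which is $O(1/\kappa)$. The remaining part is at most $CN^{-1/2}/\kappa$ in modulus, by \eqref{eq:shell} and \eqref{eq:w}. Taking the real part of \eqref{eq:pair} gives
\[
1\le\frac{\beta_0(R+2\eta)}\gamma+\frac C{\sqrt N}+\frac{C_N\log\kappa}\kappa .
\]
The first term on the right is less than one. Choosing first $N$ and then $\kappa$ large gives a contradiction. \qed

\section{Extremal media and the proof of Theorem \ref{thm:opt}}\label{sec:opt}

By scaling, take $R=1$. For $0<r_0<1$ and $0<\varepsilon\le1$, let
\begin{equation}\label{eq:ex}
A=\max(r,r_0)^pI,\qquad n=\varepsilon^2\max(r,r_0)^{-q}\qquad\text{in }B_1,
\end{equation}
with $A=I$ and $n=1$ outside. These coefficients satisfy \eqref{eq:mono}.

\subsection{Radial solutions}

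Let $p+q<2$. The travel time from the origin to radius $r$ is $\tau(r):=\varepsilon\int_0^r\max(t,r_0)^{\gamma-1}dt$. In particular
\[
\tau_1:=\tau(1)=\varepsilon\Big(r_0^\gamma+\frac{1-r_0^\gamma}\gamma\Big)\longrightarrow\frac\varepsilon\gamma\qquad\text{as }r_0\to0 .
\]
So the quantity $2R/\gamma$ in \eqref{eq:informal} is the limiting travel time along a diameter when $\varepsilon=1$.

For $r<r_0$, the regular radial solution of the homogeneous equation is $k^{1/2}r^{1-d/2}J_{d/2-1}(k\tau(r))$. For $r_0<r<1$, the radial solutions are spanned by
\[
r^{-(d-2+p)/2}H_\nu^{(1),(2)}(\varepsilon kr^\gamma/\gamma),\qquad\nu:=\frac{d-2+p}{2\gamma}.
\]
Let $\Re k\to\infty$ with $\Im k$ bounded. By \cite[\S10.17]{DLMF}, these two solutions are multiples of
$r^{-(d-2+p+\gamma)/2}e^{\pm\ri k\tau(r)}(1+O(1/k))$, and differentiation multiplies them by $\pm\ri k\tau'(r)(1+O(1/k))$.

The functions $A$ and $\tau'$ are continuous at $r_0$. Matching Cauchy data there and multiplying by a positive constant, we obtain a radial solution $U(\cdot\,;k)\in H^1(B_1)$. It is holomorphic in $k$, real for real $k$, and satisfies
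\begin{equation}\label{eq:wkb}
U(1;k)=\cos\vartheta(k)+O(1/k),\qquad k^{-1}U_r(1;k)=-\varepsilon\sin\vartheta(k)+O(1/k),
\end{equation}
where $\vartheta(k):=k\tau_1-(d-1)\pi/4$.

Since $A$ is continuous across $\Gamma_1$, a radial solution in $B_1$ extends to a multiple of $\Phi_k$ outside exactly when
\begin{equation}\label{eq:match}
u_r(1)=\lambda_0u(1),\qquad\lambda_0:=\Phi_k'(1)/\Phi_k(1)=\ri k+O(1).
\end{equation}

\subsection{Proof of the three assertions}

\begin{proof}[Proof of (i)]
Take $\varepsilon=1$ and $k$ real. For $0\le\sigma\le\pi/\tau_1$ put $k_\pm:=(k^2\pm\sigma k)^{1/2}$. For real $c_\pm$ define
\[
u:=c_+U(\cdot\,;k_+)+\ri c_-U(\cdot\,;k_-)\qquad\text{in }B_1 .
\]
Then $u$ satisfies \eqref{eq:pde} in $B_1$ with $f=\sigma kn\overline u$. By \eqref{eq:wkb}, condition \eqref{eq:match} reads $c_+D_++\ri c_-D_-=0$, where
\[
D_\pm:=k^{-1}\big(U_r(1;k_\pm)-\lambda_0U(1;k_\pm)\big)=-\ri e^{-\ri\vartheta(k_\pm)}+O(1/k).
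\]
A nonzero real solution $(c_+,c_-)$ exists if and only if $\Re(D_+\overline{D_-})=0$. This real part is continuous in $\sigma$ and equals $\cos(\sigma\tau_1)+O(1/k)$. For all large $k$ it therefore vanishes at some $\sigma=\pi/(2\tau_1)+o(1)$. The resulting outgoing solution satisfies
\[
\frac{k\|u\|_n}{\|f\|_{1/n}}=\frac1\sigma\longrightarrow\frac{2\tau_1}\pi .
\]
Next, \eqref{eq:flux} gives $(\Im\lambda_0)\int_{\Gamma_1}|u|^2\le\sigma k\|u\|_n^2$, so $\int_{\Gamma_1}|u|^2=O(\|u\|_n^2)$. Testing the equation with $u$,
\[
\|u\|_E^2=2k^2\|u\|_n^2+\Re\int f\overline u+(\Re\lambda_0)\int_{\Gamma_1}|u|^2=(2+o(1))k^2\|u\|_n^2 .
\]
Both assertions follow on choosing $r_0$ small.
\end{proof}

\begin{proof}[Proof of (ii)]
Take $\varepsilon<1$. By \eqref{eq:wkb} and \eqref{eq:match}, every zero of the holomorphic function
\[
k^{-1}\big(\lambda_0U(1;k)-U_r(1;k)\big)=\ri\cos\vartheta(k)+\varepsilon\sin\vartheta(k)+O(1/k)
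\]
is a resonance. The leading term is periodic and has simple zeros at $\vartheta=(j+\frac12)\pi-\ri\operatorname{artanh}\varepsilon$. By Rouch\'e's theorem there are resonances $k_j$ with
\[
\Re k_j\to\infty,\qquad\Im k_j\to-\frac{\operatorname{artanh}\varepsilon}{\tau_1}.
\]
The last quantity tends to $-\gamma$ as $\varepsilon,r_0\to0$.
\end{proof}

\begin{proof}[Proof of (iii)]
Decreasing $p$ or $q$ strengthens \eqref{eq:mono}, so we may assume that $p+q=2$. Take \eqref{eq:ex} with $\varepsilon=1$; then $A=r^2nI$ for $r_0<r<1$. Fix a nonzero $\psi\in C_c^\infty(r_0,1)$. Let $Y_\ell$ be a normalised spherical harmonic of degree $\ell$, and put
\[
u_\ell:=\psi(r)Y_\ell,\qquad k_\ell^2:=\ell(\ell+d-2).
\]
The angular part of the operator cancels the term $k_\ell^2nu_\ell$. Hence $u_\ell$ solves the EDP with
$f_\ell=-r^{1-d}(r^{d-1+p}\psi')'Y_\ell$.
The norms $\|u_\ell\|_n$ and $\|f_\ell\|_{1/n}$ are nonzero and independent of $\ell$, while $k_\ell\to\infty$.
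\end{proof}

\end{document}
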